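\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\bP{\mathbb P}
\def\argmin{\mathop{\rm arg\,min}}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Structured Matrix Estimation:\\ A Short Proof of the Minimax Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klopp, Lu, Tsybakov and Zhou found the minimax rate for estimating a matrix $XBZ^T$ whose outer factors have sparse rows over finite alphabets. We give a short proof of their upper and lower bounds, with explicit constants. The main point is that the parameter class contains a coordinate hypercube whose dimension is at least one seventh of the rate. The lower bound, with or without missing entries, then reduces to testing one entry at a time. It needs no packing set, random matrix or Fano inequality.
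\end{abstract}

\section{Introduction}

Many statistical models describe a large matrix through a small table of parameters, together with rules that assign a few entries of the table to each row and column. Mixtures, bi-clustering and sparse coding are all of this kind. Klopp, Lu, Tsybakov and Zhou \cite{KLTZ} treated them together by writing the signal as $XBZ^T$, with $X$ and $Z$ row-sparse. Their main result is that, for finite alphabets, the minimax squared Frobenius risk is of order
$$\sigma^2(R_X+R_B+R_Z),$$
with one term for each unknown factor. The result has two parts: an oracle inequality for least squares \cite[Theorem 1]{KLTZ}, and a lower bound that also allows missing entries \cite[Theorem 3]{KLTZ}.

The difficult part is the lower bound for $R_X$ and $R_Z$. The proof in \cite{KLTZ} packs the sparse binary vectors, thins the packing, and maps it to a lower dimension by a Johnson--Lindenstrauss matrix, which serves as $B$. It then applies a Fano-type inequality. The term $R_B$ requires another packing, and small parameter values are treated separately.

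Our purpose is to replace these steps by one explicit choice of $B$. Observe that every vector in $\{0,1\}^4$ is a sum of at most two columns of
$$
\begin{pmatrix}1&0&1&0&0&0\\0&1&1&0&0&0\\0&0&0&1&0&1\\0&0&0&0&1&1\end{pmatrix}.
$$
In the same way, sums of at most $s$ out of $k$ suitable columns produce \emph{every} binary vector of a length of order $s\log(ek/s)$. The structured class therefore contains all binary matrices on a rectangle whose area is comparable to the rate, and the lower bound becomes a statement about unstructured matrices.

We prove both parts in full, using only textbook inequalities. For the upper bound we keep the classical strategy and shorten its execution. The other upper bounds of \cite{KLTZ}, which concern the spectral norm, or completion and adaptation up to logarithmic factors, are separate results and are not considered here.

\section{Notation}

\begin{itemize}
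\item For matrices of equal size, $\langle A,A'\rangle=\mathrm{tr}(A^TA')$. The Frobenius and spectral norms are $\|A\|_2$ and $\|A\|$. We put $[n]=\{1,\dots,n\}$.
\item $J_{n\times k}$ is the $n\times k$ matrix with ones on the main diagonal and zeros elsewhere.
\item A \emph{cube} of dimension $N$ and side $\delta>0$ is a set
$$\Big\{\theta_0+\delta\sum_{j=1}^N\omega_jU_j:\ \omega\in\{0,1\}^N\Big\},$$
where $U_1,\dots,U_N$ are orthonormal for $\langle\cdot,\cdot\rangle$. Two vertices are \emph{adjacent} if they differ by $\pm\delta U_j$ for some $j$.
\item $\mathcal C_\delta(a,b)$ is the set of $n\times m$ matrices with entries in $\{0,\delta\}$ that vanish outside $[a]\times[b]$. It is a cube of dimension $ab$.
\item $TV$ and $KL$ denote the total variation distance and the Kullback--Leibler divergence. Pinsker's inequality states that $TV\le\sqrt{KL/2}$; see \cite[Lemma 2.5]{Tsy}.
\end{itemize}

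\section{General model and examples}

The setting is that of \cite{KLTZ}. The data are
\begin{equation}\label{eq:model}
Y_{ij}=E_{ij}(\theta^*_{ij}+\xi_{ij}),\qquad i\in[n],\ j\in[m],
\end{equation}
where the $E_{ij}$ are Bernoulli with parameter $p\in(0,1]$ and all the variables $E_{ij},\xi_{ij}$ are independent. We write $\bP_{\theta^*}$ for the law of $Y$.

Fix integers $k_n\ge1$ and $0\le s_n\le k_n$, and a non-empty alphabet $\mathcal D_n\subset\R$. For $s_n\ge1$, let $\mathcal A_n$ consist of the matrices in $\mathcal D_n^{n\times k_n}$ with at most $s_n$ non-zero entries in each row. For $s_n=0$, the convention is that $k_n=n$ and $\mathcal A_n$ contains only the identity. Define $\mathcal A_m$ from $k_m,s_m,\mathcal D_m$ in the same way. The parameter class, assumed non-empty, is
$$
\Theta=\{XBZ^T:\ X\in\mathcal A_n,\ B\in\R^{k_n\times k_m},\ Z\in\mathcal A_m\}.
$$
Replacing ``at most'' by ``exactly'' gives a subclass $\Theta_*$. Three examples are:
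\begin{itemize}
\item mixtures, given by $\Theta_*$ with $s_n=1$, $s_m=0$ and $\mathcal D_n=\{0,1\}$;
\item bi-clustering, given by $\Theta_*$ with $s_n=s_m=1$ and both alphabets $\{0,1\}$;
\item sparse dictionary learning, given by $\Theta$ with $s_n=0$.
\end{itemize}

The rate for the stochastic block model, the symmetric form of bi-clustering, is due to Gao, Lu and Zhou \cite{GLZ}. Sparse graphs and missing entries were treated in \cite{KTV,GLMZ}. Those lower bounds also rest on packings and Fano-type inequalities; see the survey \cite{GM}. The general frameworks of \cite{GVZ,BN} give upper bounds for unions of linear models, and \cite{GM} refers to \cite{KLTZ} for lower bounds in this generality. We do not know of an earlier proof of those lower bounds by a hypercube.

\section{Results for finite alphabets}

Put $r_n=n\wedge k_n$ and $h_n=s_n\log(ek_n/s_n)$, with $h_n=0$ when $s_n=0$. Define $r_m,h_m$ likewise, and let
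$$
R_X=n(r_m\wedge h_n),\quad R_B=r_nr_m,\quad R_Z=m(r_n\wedge h_m),\quad R=R_X+R_B+R_Z.
$$
The first result concerns the least squares estimator $\hat\theta\in\argmin_{\theta\in\Theta}\|Y-\theta\|_2^2$.

\begin{Theorem}\label{thm:upper}
Let $p=1$ and $q=|\mathcal D_n|\vee|\mathcal D_m|<\infty$. Suppose that, for some $\sigma>0$, $\E e^{\lambda\xi_{ij}}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\R$ and all $i,j$. Then, for every $\theta^*\in\R^{n\times m}$ and $\epsilon>0$,
$$
\E_{\theta^*}\|\hat\theta-\theta^*\|_2^2\le(1+\epsilon)\inf_{\bar\theta\in\Theta}\|\bar\theta-\theta^*\|_2^2+16\log(eq)\Big(1+\frac1\epsilon\Big)\sigma^2R.
$$
\end{Theorem}

The proof is in Section \ref{sec:upper}. Letting $\epsilon\to\infty$ for $\theta^*\in\Theta$ bounds the maximal risk.

\begin{Corollary}
In the setting of Theorem \ref{thm:upper}, $\sup_{\theta\in\Theta}\E_\theta\|\hat\theta-\theta\|_2^2\le16\log(eq)\,\sigma^2R$.
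\end{Corollary}

The second result shows that the order $R$ cannot be improved.

\begin{Theorem}\label{thm:lower}
In model \eqref{eq:model}, let $p\in(0,1]$ and $\xi_{ij}\sim\mathcal N(0,\sigma^2)$. Suppose that both alphabets, finite or not, contain $\{0,1\}$. Then every estimator $\hat\vartheta$ satisfies
\begin{equation}\label{eq:lower}
\sup_{\theta\in\Theta}\bP_\theta\Big\{\|\hat\vartheta-\theta\|_2^2\ge\frac{\sigma^2R}{168\,p}\Big\}\ge0.1,
\qquad
\sup_{\theta\in\Theta}\E_\theta\|\hat\vartheta-\theta\|_2^2\ge\frac{\sigma^2R}{112\,p}.
\end{equation}
If $2s_n\le k_n$ and $2s_m\le k_m$, then \eqref{eq:lower} also holds with $\Theta_*$ and $R/4$ in place of $\Theta$ and $R$.
\end{Theorem}

The proof is in Section \ref{sec:lower}. It combines two old ideas. The first is to factor a binary matrix through a table of all patterns on short blocks. This goes back to Lupanov \cite{Lup} and underlies the ``Four Russians'' method \cite{ADKF}. In coding terms, our $B$ is a parity-check matrix of a direct sum of Hamming codes; cf.\ \cite{GS}. The second is Assouad's method of testing along the edges of a cube \cite{Ass}.

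\begin{remark}\label{rem:compare}
Theorems \ref{thm:upper} and \ref{thm:lower} are Theorems 1 and 3 of \cite{KLTZ}, with three necessary corrections.
\begin{itemize}
\item[(i)] The remainder in the oracle inequality is written there as $C\sigma^2R/\epsilon$. Ours gives this for $\epsilon\le1$, with $C=32\log(eq)$, and likewise on any bounded range of $\epsilon$. That form cannot hold as $\epsilon\to\infty$, since it would force zero risk on $\Theta$.
\item[(ii)] The Gaussian assumption is placed there on $Y/p-\theta^*$, which equals $\xi$ for $p=1$ and has atoms for $p<1$. The divergence computed in that proof is the one for Gaussian $\xi$.
\item[(iii)] The bound for $\Theta_*$ is stated there for $s_n,s_m\in\{0,1\}$. Our condition allows larger sparsities, and omits only $s_n=k_n=1$ and $s_m=k_m=1$. If $s_n=k_n=1$ and $\mathcal D_n=\{0,1\}$, the term $R_X=n$ must be deleted: all rows of $\theta$ coincide, and for $p=1$ averaging them has risk $m\sigma^2$, however large $n$ is. The same applies to $R_Z$. Section \ref{sec:degenerate} proves the omitted cases with exactly these deletions.
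\end{itemize}
\end{remark}

\begin{remark}
Gaussianity enters only through $KL(\bP_\theta,\bP_{\theta'})\le p\|\theta-\theta'\|_2^2/(2\sigma^2)$. If the noise satisfies this inequality with an extra factor $c$, as in \cite[Remark 1]{KLTZ}, then Theorem \ref{thm:lower} holds with $\sigma^2/c$ in place of $\sigma^2$.
\end{remark}

\section{Lower bound in the spectral norm}

One row or column of the same cubes gives \cite[Corollary 4]{KLTZ}, as shown in Section \ref{sec:spectral}.

\begin{Corollary}\label{cor:spectral}
In the setting of Theorem \ref{thm:lower}, every estimator $\hat\vartheta$ satisfies
$$
\sup_{\theta\in\Theta}\bP_\theta\Big\{\|\hat\vartheta-\theta\|^2\ge\frac{\sigma^2(n\vee m)}{24\,p}\Big\}\ge0.1,
\qquad
\sup_{\theta\in\Theta}\E_\theta\|\hat\vartheta-\theta\|^2\ge\frac{\sigma^2(n\vee m)}{16\,p}.
$$
\end{Corollary}

\appendix

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

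As in \cite{KLTZ}, and in model selection generally \cite{BM}, we cover $\Theta$ by linear spaces. The count is carried out in Section \ref{sec:cover}.

\begin{lemma}\label{lem:cover}
The class $\Theta$ lies in a union of linear spaces $L_1,\dots,L_M$ of dimension at most $D$, where $D\ge1$ and $M2^D\le(eq)^R$.
\end{lemma}

Fix $\bar\theta\in\Theta$. Let $P_j$ be the orthogonal projector onto $L_j+\R\bar\theta$, and put
$$T=\max_j\|P_j\xi\|_2,\qquad u=\|\hat\theta-\theta^*\|_2,\qquad v=\|\bar\theta-\theta^*\|_2.$$
The matrix $\hat\theta-\bar\theta$ is in the range of some $P_j$. Hence $\|Y-\hat\theta\|_2\le\|Y-\bar\theta\|_2$ gives
$$u^2-v^2\le2\langle\xi,\hat\theta-\bar\theta\rangle\le2T(u+v).$$
Thus $u\le v+2T$ (for an oracle inequality of this unsquared form in bi-clustering, see \cite{DM}), and
\begin{equation}\label{eq:basic}
u^2\le(1+\epsilon)v^2+4(1+1/\epsilon)T^2.
\end{equation}

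To bound $\E T^2$ we use the familiar device of linearizing a square by an independent standard Gaussian matrix $g$, as in \cite{HKZ}. Integrating first over $g$, and then first over $\xi$, we get
$$
\E e^{\|P_j\xi\|_2^2/(4\sigma^2)}=\E e^{\langle P_jg,\xi\rangle/(\sqrt2\sigma)}\le\E e^{\|P_jg\|_2^2/4}\le2^{(D+1)/2}\le2^D.
$$
By Jensen's inequality and summation over $j$,
$$e^{\E T^2/(4\sigma^2)}\le M2^D\le(eq)^R.$$
So $\E T^2\le4\log(eq)\,\sigma^2R$, and the theorem follows from \eqref{eq:basic}. \qed

\section{Proof of the lower bounds}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $\delta=\sigma/\sqrt p$. We first show that $\Theta$ contains a cube of side $\delta$ and dimension $N\ge R/7$. Note that $J_{n\times k_n}\in\mathcal A_n$ and $J_{m\times k_m}\in\mathcal A_m$ for all sparsities, including zero.

\medskip\noindent\textit{A cube for $R_B$.} Take $X=J_{n\times k_n}$ and $Z=J_{m\times k_m}$. Varying $B$ shows that $\mathcal C_\delta(r_n,r_m)\subset\Theta$. This cube has dimension $R_B$.

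\medskip\noindent\textit{Cubes for $R_Z$ and $R_X$.} We may assume $s_m\ge1$, since otherwise $R_Z=0$. Put
$$b=\lfloor\log_2(1+k_m/s_m)\rfloor\ge1,\qquad \ell=r_n\wedge s_mb.$$
Split $[\ell]$ into at most $s_m$ blocks of size at most $b$. In all, the blocks have at most $s_m(2^b-1)\le k_m$ non-empty subsets. Take their indicator vectors in $\R^{k_n}$, multiplied by $\delta$, as columns of $B$, and set any remaining columns to zero.

A subset of $[\ell]$ is the disjoint union of its intersections with the blocks. So every vector in $\{0,\delta\}^{k_n}$ supported on $[\ell]$ equals $Bz$ for some $z\in\{0,1\}^{k_m}$ with at most $s_m$ ones. Taking $X=J_{n\times k_n}$ and choosing the $m$ rows of $Z$ separately gives
$$\mathcal C_\delta(\ell,m)\subset\Theta.$$
Since $\log(ek_m/s_m)\le1+(b+1)\log2\le3b$, this cube has dimension $m\ell\ge R_Z/3$. By symmetry there is also a cube of dimension at least $R_X/3$. The dimension $N$ of the largest of these cubes satisfies $R\le3N+N+3N=7N$.

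\medskip\noindent\textit{Testing along the edges.} We use the following form of Assouad's lemma, proved in Section \ref{sec:assouad}.

\begin{lemma}\label{lem:assouad}
Let $\mathcal C$ be a cube of side $\delta$ with directions $U_1,\dots,U_N$, and suppose that $TV(\bP_\theta,\bP_{\theta'})\le1/2$ for adjacent vertices $\theta,\theta'$. For any estimator $\hat\vartheta$, the loss $\Delta_\theta=\sum_{j=1}^N\langle\hat\vartheta-\theta,U_j\rangle^2$ satisfies
$$\max_{\theta\in\mathcal C}\bP_\theta\{\Delta_\theta\ge\delta^2N/24\}\ge0.1,\qquad\max_{\theta\in\mathcal C}\E_\theta\Delta_\theta\ge\delta^2N/16.$$
\end{lemma}

Under $\bP_\theta$, the entry $Y_{ij}$ is zero with probability $1-p$ and is otherwise $\mathcal N(\theta_{ij},\sigma^2)$. Therefore $KL(\bP_\theta,\bP_{\theta'})=p\|\theta-\theta'\|_2^2/(2\sigma^2)$. This equals $1/2$ for adjacent vertices, so $TV\le1/2$ by Pinsker's inequality. As $\|\hat\vartheta-\theta\|_2^2\ge\Delta_\theta$ and $N\ge R/7$, Lemma \ref{lem:assouad} gives \eqref{eq:lower}.

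\medskip\noindent\textit{The class $\Theta_*$.} Let $\Theta^-$ be the class $\Theta$ with alphabets $\{0,1\}$ and with $k_n,k_m$ replaced by $k_n-s_n$, $k_m-s_m$. Given $XBZ^T\in\Theta^-$, append $s_n$ binary columns to $X$ so that each row has exactly $s_n$ ones; if $s_n=0$, leave $X$ unchanged. Do the same for $Z$, and border $B$ with zeros. The product does not change, so $\Theta^-\subset\Theta_*$.

For $1\le s\le k/2$ we have $k-s\ge k/2$ and
$$\log\frac{ek}s\le\log2+\log\frac{e(k-s)}s\le2\log\frac{e(k-s)}s.$$
Thus passing to $\Theta^-$ at most halves each of $r_n,r_m,h_n,h_m$, and the rate of $\Theta^-$ is at least $R/4$. Apply \eqref{eq:lower} to $\Theta^-$. \qed

\subsection{Proof of Corollary \ref{cor:spectral}}\label{sec:spectral}

We have $\mathcal C_\delta(1,m)\subset\Theta$, because $\ell\ge1$ if $s_m\ge1$, and $r_m=m$ if $s_m=0$. For this cube, $\Delta_\theta$ is the squared Euclidean norm of the first row of $\hat\vartheta-\theta$, which is at most $\|\hat\vartheta-\theta\|^2$. Apply Lemma \ref{lem:assouad}, after transposing if $n>m$. \qed

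\subsection{The cases left in Remark \ref{rem:compare}(iii)}\label{sec:degenerate}

By symmetry, let $s_n=k_n=1$ and $s_m\in\{0,1\}$. By Lemma \ref{lem:assouad}, it suffices to find, for each term of $R$ that is not deleted, a cube of side $\delta$ in $\Theta_*$ whose dimension is at least an absolute constant times that term.

Let $V$ be the set of admissible row vectors $BZ^T$. It is closed under scaling and contains a non-zero vector. If $\mathcal D_n$ has a letter $a\notin\{0,1\}$, pick $w\in V$ with $|a-1|\,\|w\|_2=\delta$. Then $\{Xw:X\in\{1,a\}^{n\times1}\}$ is a cube of dimension $n=R_X$.

If also $s_m=k_m=1$, the same argument handles $R_Z$, and two constant matrices handle $R_B=1$. Otherwise $2s_m\le k_m$. The set $V$ is the class $\Theta_*$ with $(n,k_n,s_n)$ replaced by $(1,1,0)$, and its rate is $R_B+R_Z$. By Section \ref{sec:lower}, it contains a cube of dimension at least $(R_B+R_Z)/28$. The linear isometry $w\mapsto n^{-1/2}(1,\dots,1)^Tw$ carries this cube into $\Theta_*$. \qed

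\section{Proofs of the lemmas}

\subsection{Proof of Lemma \ref{lem:cover}}\label{sec:cover}

Let $1\le s\le k$ and $x=s/(qk)\le1$. The number of rows of length $k$ with at most $s$ non-zero letters is at most
$$\sum_{j\le s}\binom kjq^j\le x^{-s}(1+qx)^k\le q^s(ek/s)^s.$$
Since $s_n\le h_n$, this gives $|\mathcal A_n|\le(eq)^{nh_n}$, which is also true for $s_n=0$. Similarly, $|\mathcal A_m|\le(eq)^{mh_m}$.

If $R\ge nm$, take the single space $\R^{n\times m}$. Otherwise, transpose if necessary so that $k_n\le k_m$. Then $h_n\le k_n\le k_m$, so $R_X=n(m\wedge h_n)$, and $R_X<nm$ forces $R_X=nh_n$. Two possibilities remain.
\begin{itemize}
\item If $R_Z=mh_m$, take the space $\{XBZ^T:B\in\R^{k_n\times k_m}\}$ for each pair $(X,Z)$. Its dimension is $\mathrm{rank}(X)\,\mathrm{rank}(Z)\le r_nr_m$. Thus $M\le(eq)^{R_X+R_Z}$, and we take $D=R_B$.
\item If $R_Z=mr_n$, take the space $\{XG:G\in\R^{k_n\times m}\}$ for each $X$. Its dimension is $m\,\mathrm{rank}(X)\le mr_n$. Thus $M\le(eq)^{R_X}$, and we take $D=R_Z$.
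\end{itemize}
In every case $D\ge1$ and $M2^D\le(eq)^R$. \qed

\subsection{Proof of Lemma \ref{lem:assouad}}\label{sec:assouad}

Let $A_j(\theta)$ be the event $|\langle\hat\vartheta-\theta,U_j\rangle|\ge\delta/2$. If $\theta'=\theta+\delta U_j$, then at least one of $A_j(\theta)$ and $A_j(\theta')$ occurs. For such a pair of vertices,
$$\bP_\theta(A_j(\theta))+\bP_{\theta'}(A_j(\theta'))\ge1-TV(\bP_\theta,\bP_{\theta'})\ge1/2.$$
Now draw $\theta$ uniformly from $\mathcal C$, draw $Y$ from $\bP_\theta$, and let $H$ count the indices $j$ for which $A_j(\theta)$ occurs. Pairing the vertices in each direction gives $\E H\ge N/4$. Since $H\le N$,
$$\frac N4\le\E H\le\frac N6+\frac{5N}6\,\bP\{H\ge N/6\},$$
so $\bP\{H\ge N/6\}\ge0.1$. Both claims follow because $\Delta_\theta\ge\delta^2H/4$ and a maximum over $\mathcal C$ is at least the average. \qed

\end{document}
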